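\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\m}{\mathsf m}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\diff}{\mathop{}\!\mathrm d}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\scalar}[2]{\langle#1\,|\,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
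\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator*{\LIM}{LIM}
\renewcommand{\paragraph}[1]{\par\medskip\emph{#1.}\ }

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Markov Processes for Non-linear Dirichlet Functionals]{Markov Processes for Non-linear Dirichlet Functionals:\\ linearization, selection, path regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a non-linear counterpart of Fukushima's existence theorem.
Every regular, strongly local Dirichlet functional which scales at least quadratically is associated with a non-linear Markov process in the sense of McKean.
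The process has c\`adl\`ag paths, its marginals are the gradient flow of the functional, and at each time it is driven by a symmetric Dirichlet form depending only on its current law.
No differentiability, strict convexity, homogeneity, or evenness is assumed.
The same holds for non-local functionals with a Euclidean contraction property, and the conclusion fails for $p$-energies with $1<p<2$.
In particular, we obtain a Brownian motion, and a $p$-Brownian motion for every $p>2$, with continuous paths on every proper metric measure space.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
Let $X$ be a locally compact separable metrizable space, and $\m$ be a Radon measure on $X$ with full support.
By Fukushima's Theorem, the semigroup of a regular symmetric Dirichlet form on $L^2_\m$ is the transition semigroup of a Markov process with c\`adl\`ag paths, and the paths are continuous if the form is strongly local; see~\cite{FOT}.
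The theorem asks for no information on solutions to the heat equation, which is why it applies on spaces with no smooth structure.

\paragraph{Non-linear Dirichlet functionals}
A convex lower semicontinuous functional $E$ on $L^2_\m$ is a \emph{Dirichlet functional} if its resolvent is order-preserving and $L^\infty$-non-expansive.
Following Cipriani and Grillo~\cite{CG}, much of the analytic theory has been extended to such functionals; see, e.g., Claus~\cite{Cla}, Kajino and Shimizu~\cite{KS}, Sasaya~\cite{Sas}, and, for parabolic capacities, Hinz and Struwe~\cite{HS}.
Our starting point is the work of Brigati and Dello Schiavo~\cite{BDS}, who characterize Markovianity, locality, and invariance.
They point out that a systematic connection with non-linear Markov processes is still missing.
Our purpose is to provide one.

\paragraph{Non-linear Markov processes}
In a non-linear Markov process, as proposed by McKean~\cite{McK} and formalized by Rehmeier and R\"ockner~\cite{RR}, the future depends on the past through the present position and the present law.
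For gradient flows of Dirichlet functionals, the constructions known to us concern specific equations on $\R^d$.
Barbu, Rehmeier, and R\"ockner~\cite{BRR} construct \emph{$p$-Brownian motion} from the Barenblatt solutions to the $p$-Laplace equation; also see Braun~\cite{Bra}.
Ohta, Rehmeier, and Suzuki~\cite{ORS} construct Brownian motion on a smooth uniformly convex normed space from its explicit heat kernel.
For $p\geq4$ and compactly supported Lipschitz data, Barbu and R\"ockner~\cite{BR} represent the $p$-Laplace flow by a McKean--Vlasov equation, by means of second-order estimates.
All these constructions go through the superposition principle on $\R^d$.
The Markov property, where obtained, is deduced from uniqueness for a linearized equation; cf.~\cite{RR,BCR}.
None of these tools is available for an abstract functional.

\subsection{Main results}
Let $A\coloneqq\partial E$, with minimal section $A^\circ$ and semigroup $T_\bullet$.
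We denote by $X_\Delta$ the one-point compactification of $X$, and by $\cP$ the set of bounded sub-probability densities on $X$.

\subsubsection{Existence of the process}
We call $E$ \emph{superquadratic} if $E(sv)\leq s^2E(v)$ for $s\in[0,1]$.
\emph{Regularity} (Dfn.~\ref{d:Regular}) reduces to the usual notion in the bilinear case, and \emph{strong locality} is understood as in~\cite{BDS}.
\emph{Square-convexity} (Dfn.~\ref{d:Properties}) is a contraction property shared by bilinear Dirichlet forms and, for $p\geq2$, by fractional $p$-energies and by the $p$-energy forms with the generalized contraction property of~\cite{KS}.

\begin{theorem}[See Thms.~\ref{t:Linearization} and~\ref{t:Process}]\label{t:Main}
Let $E$ be a regular Dirichlet functional which is either
\begin{enumerate}[$(a)$]
\item strongly local and superquadratic; or
\item square-convex.
\end{enumerate}
Then, there exist regular symmetric Dirichlet forms $\cE^u$, $u\in D(A)\cap L^\infty_\m$, whose generators satisfy $L^uu=A^\circ u$, and probability measures $\PP_f$, $f\in\cP$, on c\`adl\`ag paths in $X_\Delta$ absorbed at $\Delta$, such that
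\begin{enumerate}[$(i)$]
\item under $\PP_f$, the position at time $t$ has density $T_tf$ on $X$;
\item $(\PP_f)_{f\in\cP}$ is a time-homogeneous non-linear Markov process;
\item the transition operators of $\PP_f$ leave $\m$ sub-invariant, and they propagate \emph{every} initial datum in $L^2_\m$ along a weak solution to $\partial_tv=-L^{T_tf}v$.
\end{enumerate}
If $(a)$ holds and $E$ has absolutely continuous energy (Dfn.~\ref{d:Properties}), then the forms can be chosen strongly local and the paths continuous.
\end{theorem}

Marginals alone do not determine a non-linear Markov process, see~\cite{ABR}.
Property $(iii)$ replaces the $\m$-symmetry in Fukushima's Theorem, and the forms $\cE^{T_tf}$ are recovered from the transition operators (Prop.~\ref{p:Recovery}).
The exponent $2$ is optimal: for each $p\in(1,2)$ the conclusion fails for the $p$-energy on the circle (Prop.~\ref{p:Sharp}).

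\begin{corollary}[See Example~\ref{e:Cheeger}]\label{c:Cheeger}
Let $(X,\mathsf d)$ be a proper metric space, $\m$ be a Radon measure with full support, and $p\geq2$.
Then, the Cheeger $p$-energy is associated, as in Theorem~\ref{t:Main}, with a non-linear Markov process with continuous paths in $X_\Delta$.
\end{corollary}

No curvature bound, doubling property, Poincar\'e inequality, or infinitesimal Hilbertianity is required.
Theorem~\ref{t:Main} applies as well to $\R^d$ with an arbitrary, possibly asymmetric, norm, and to closed Finsler manifolds (Example~\ref{e:Finsler}).

\subsubsection{Linearization}
The analytic part of the proof (\S\ref{s:Locality} and~\S\ref{s:Linearization}) constructs the forms $\cE^u$, together with a bound for $\cE^u$ in terms of $E$.
For smooth integrands this amounts to freezing coefficients, as done on Finsler manifolds by Ohta and Sturm~\cite{OS}.
In our generality there are no coefficients, and the Hessian of $E$ may be infinite.
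We show instead that, on functions of finitely many coordinates and after averaging over translations, a strongly local functional is a classical integral functional (Prop.~\ref{p:Representation}).
Subgradients are then divergences of vector fields, and $\cE^u$ is built from these fields.

\subsubsection{Time-dependent Dirichlet forms}
The forms $\cE^{T_tf}$ are merely measurable in $t$, may be degenerate, and have varying domains.
They thus fall outside the usual theory of time-dependent Dirichlet forms, e.g.~\cite{Osh,Sta}, in which the forms have a common domain and equivalent norms.
In~\S\ref{s:TimeDependent} we prove the following linear result.

\begin{theorem}[See Thms.~\ref{t:Propagator} and~\ref{t:Paths}]
Let $(\cE_t)_{t>0}$ be a measurable family of regular symmetric Dirichlet forms with a common core $\cC\subset C_c(X)$ stable under normal contractions.
Assume that $\int_0^T\cE_t(\phi)\diff t<\infty$ for all $\phi\in\cC$ and $T>0$.
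Then, $(\cE_t)_t$ has a sub-Markovian propagator and, for each initial density in $\cP$, an associated Markov process with c\`adl\`ag paths in $X_\Delta$.
\end{theorem}

Uniqueness of weak solutions is not used.
The Markov property at all times comes from a selection argument, and path regularity from an evolution variational inequality.

\subsubsection{Beyond the present setting}
Our processes start from bounded densities, and we claim neither uniqueness nor the strong Markov property.
In their respective settings,~\cite{BRR,ORS} also obtain Dirac initial data and uniqueness.
We leave open whether every regular superquadratic Dirichlet functional has a linearization, and when the paths can be chosen continuous if the energy is singular with respect to $\m$, as on fractals.

\section{Regular functionals, linearizations, and processes}\label{s:Definitions}
We write $\norm{\cdot}$ and $\scalar{\cdot}{\cdot}$ for the norm and scalar product of $L^2_\m$.
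Functions on $X$ are extended by $0$ at $\Delta$, which is an isolated point if $X$ is compact.
A \emph{form} is always bilinear, symmetric, and non-negative, and we set $\cE(v)\coloneqq\cE(v,v)$.
Generators of forms are non-negative operators.

\subsection{Functionals}
Let $E\colon L^2_\m\to[0,\infty]$ be a Dirichlet functional with $E(0)=0$ whose domain $\cF\coloneqq D(E)$ is a linear space.
Set $\cF_b\coloneqq\cF\cap L^\infty_\m$ and $\cC\coloneqq\cF\cap C_c(X)$, and endow $\cF$ with the seminorm
\[
\norm{v}_E\coloneqq\inf\{r>0:E(v/r)\leq1,\ E(-v/r)\leq1\}.
\]

\begin{definition}[Regularity]\label{d:Regular}
A \emph{regular Dirichlet functional} is a functional $E$ as above such that
\begin{enumerate}[$(R_1)$]
\item $\cC$ is uniformly dense in $C_0(X)$;
\item every $v\in\cF$ is the $L^2_\m$-limit of a $\norm{\cdot}_E$-bounded sequence in $\cC$.
\end{enumerate}
\end{definition}

From now on, $E$ is a regular Dirichlet functional.
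For $v\colon X\to\R$ set $dv(x,y)\coloneqq v(x)-v(y)$.
Relations between such functions are required to hold on $(X_\Delta\setminus N)^2$ for some $\m$-negligible $N\subset X$.

\begin{definition}[Properties of functionals]\label{d:Properties}
The functional $E$
\begin{enumerate}[$(E_1)$]
\item is \emph{strongly local}~\cite[\S5.2]{BDS} if $E(v+w)=E(v)+E(w)$ whenever $v,w\in\cF$ and $(v-c)w=0$ for some $c\in\R$;
\item is \emph{superquadratic} if $E(sv)\leq s^2E(v)$ for $v\in\cF$ and $s\in[0,1]$;
\item is \emph{square-convex} if $E(w)\leq\sum_i\lambda_iE(v_i)$ whenever $w,v_1,\dotsc,v_n\in L^2_\m$ satisfy $(dw)^2\leq\sum_i\lambda_i(dv_i)^2$, with $\lambda_i>0$ and $\sum_i\lambda_i=1$;
\item has \emph{absolutely continuous energy} if, for every $\chi\in\cC$ and every uniformly bounded sequence $(r_k)_k\subset\cF_b$ converging to $0$ in $L^2_\m$,
\[
\lim_{k\to\infty}\ \limsup_{\delta\downarrow0}\ \sup_{a\in\R}E\big(\delta\,r_k\sin(\chi/\delta+a)\big)=0.
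\]
\end{enumerate}
\end{definition}

The inner expression in $(E_4)$ measures the energy of $\chi$ weighted by $r_k$, so that $(E_4)$ is a substitute for the existence of a carr\'e du champ.
Applying $(E_4)$ to all multiples of $(r_k)_k$ shows that it also holds with $\norm{\cdot}_E$ in place of $E$.

\paragraph{Known facts}
If $\psi\colon\R\to\R$ is non-decreasing and $1$-Lipschitz with $\psi(0)=0$, then $E(\psi\circ v)\leq E(v)$; see~\cite[Thm.~2.39]{Cla} or~\cite[\S4.3]{BDS}.
Splitting an $M$-Lipschitz $\psi$ with $\psi(0)=0$ into monotone parts, we get
\begin{equation}\label{eq:Contraction}
E(\psi\circ v)\leq E(2Mv)+E(-2Mv).
\end{equation}
Thus, $\cF_b$ and $\cC$ are algebras.
By $(R_1)$, for each compact subset $Y$ of an open set $O$ there is $\chi\in\cC$ with $\one_Y\leq\chi\leq1$ and $\supp\chi\subset O$.
In particular, $\cC$ is dense in $L^2_\m$.

Set $D\coloneqq D(A)\cap L^\infty_\m$, and $b(u)\coloneqq1+\scalar{A^\circ u}{u}\geq1$ for $u\in D$.
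Let $f\in\cP$ and $u_t\coloneqq T_tf$.
Since $T_\bullet$ is sub-Markovian~\cite[\S4.4]{BDS} and fixes $0$, we have $0\leq u_t\leq\norm{f}_\infty$.
By~\cite[Thm.~3.2]{Bre}, $u_t\in D$ for $t>0$, both $u_t$ and $E(u_t)$ are locally Lipschitz in $t>0$, and, for a.e.~$t$, we have $\dot u_t=-A^\circ u_t$ and $\frac{\diff}{\diff t}E(u_t)=-\norm{\dot u_t}^2$.
Hence,
\begin{equation}\label{eq:Dissipation}
\int_0^tb(u_r)\diff r\leq t+\tfrac12\norm{f}^2.
\end{equation}

\begin{lemma}\label{l:Baire}
The seminorm $\norm{\cdot}_E$ is bounded on every set on which $E$ and $\norm{\cdot}$ are bounded.
\end{lemma}
\begin{proof}
By scaling, it suffices to consider the closed convex set $K\coloneqq\{E\leq1,\ \norm{\cdot}\leq1\}$.
Since $\cF$ is linear, $K\subset\bigcup_n(-nK)$.
By Baire's Theorem in $K$, there are $n\in\N$, $v_0\in K$, and $\eps\in(0,1)$ such that $(1-\eps)v_0+\eps K\subset-nK$.
Therefore, $-\eps K\subset(n+1)K$.
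\end{proof}

We fix two countable families.
The first one, $\cC_0$, is the rational span of a countable uniformly dense subset of $\cC$ and of countable $L^2_\m$-dense subsets of $\{\phi\in\cC:\norm{\phi}_E\leq k\}$, $k\in\N$.
It satisfies $(R_1)$ and $(R_2)$.
The second one, $\cN$, consists of pairs $(\phi,\psi)$ of $[0,1]$-valued functions in $\cC$ with $\psi=1$ near $\supp\phi$.
We choose it so that, for every $x\in X$ and every neighborhood $O$ of $x$, some pair satisfies $\phi(x)>0$ and $\supp\psi\subset O$.

If a Dirichlet form $\cE$ with core $\cC$ has jump measure $J$ and killing measure $k$, see~\cite[\S3.2]{FOT}, then $\cE(\phi,\psi)=2\int\phi(x)(1-\psi(y))\diff J+\int\phi\diff k$ on $\cN$.
Thus, $\cE$ is strongly local if and only if it vanishes on $\cN$.

\subsection{Linearizations}
\begin{definition}[Linearization]\label{d:Linearization}
A \emph{linearization} of $E$ is a family $(\cE^u)_{u\in D}$ of Dirichlet forms, with generators $L^u$, such that
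\begin{enumerate}[$(L_1)$]
\item (\emph{consistency}) $u\in D(L^u)$ and $L^uu=A^\circ u$;
\item (\emph{domination}) $\cF$ is a dense subspace of $D(\cE^u)$, and $\cE^u(v)\leq c\,b(u)\norm{v}_E^2$ for $v\in\cF$, with $c$ independent of $u$ and $v$;
\item (\emph{measurability}) $u\mapsto(1+L^u)^{-1}h$ is universally measurable for every $h\in L^2_\m$.
\end{enumerate}
\end{definition}

By $(R_2)$ and $(L_2)$, every element of $\cF$ is a weak limit in $D(\cE^u)$ of elements of $\cC_0$.
Hence, $\cC_0$ is dense in $D(\cE^u)$, and $\cE^u$ is regular with core $\cC$.

\subsection{Propagators}
A family $(\cE_t)_{t>0}$ of Dirichlet forms with core $\cC$ and generators $L_t$ is \emph{admissible} if $t\mapsto(1+L_t)^{-1}h$ is Lebesgue measurable for every $h$, and
\[
e_\phi(s,t)\coloneqq\int_s^t\cE_r(\phi)\diff r<\infty,\qquad\phi\in\cC,\quad0\leq s\leq t.
\]
By~\eqref{eq:Dissipation}, the family $(\cE^{T_tf})_t$ is admissible for every linearization and every $f\in\cP$.
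Let $\cV_{s,t}$ be the Hilbert space of all $v\in L^2(s,t;L^2_\m)$ with $\int_s^t(\cE_r(v_r)+\norm{v_r}^2)\diff r<\infty$.
A \emph{weak solution} on $[s,t]$ is a curve $v\in\cV_{s,t}$ such that, for all $r\in[s,t]$ and $\phi\in\cC$,
\begin{equation}\label{eq:Weak}
\scalar{v_r-v_s}{\phi}=-\int_s^r\cE_\tau(v_\tau,\phi)\diff\tau,\qquad\norm{v_r}^2+2\int_s^r\cE_\tau(v_\tau)\diff\tau\leq\norm{v_s}^2.
\end{equation}
Weak solutions are weakly continuous.
Since $2\cE_\tau(v,\phi)-2\cE_\tau(v)\leq\frac12\cE_\tau(\phi)$, they satisfy
\begin{equation}\label{eq:EVI}
\norm{v_t-\phi}^2\leq\norm{v_s-\phi}^2+\tfrac12e_\phi(s,t).
\end{equation}

\begin{definition}[Propagator]\label{d:Propagator}
A \emph{propagator} of $(\cE_t)_t$ is a family $(U_{t,s})_{0\leq s\leq t}$ of linear contractions on $L^2_\m$ such that
\begin{enumerate}[$(U_1)$]
\item $U_{s,s}=1$ and $U_{t,r}U_{r,s}=U_{t,s}$;
\item $U_{t,s}$ and $U^*_{t,s}$ are sub-Markovian;
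\item $r\mapsto U_{r,s}h$ is a weak solution on $[s,t]$ for every $h\in L^2_\m$;
\item $\norm{U^*_{t,s}h-\phi}^2\leq\norm{h-\phi}^2+\frac12e_\phi(s,t)$ for all $h\in L^2_\m$ and $\phi\in\cC$.
\end{enumerate}
\end{definition}

\subsection{Processes}
Let $(Z_t)_{t\geq0}$ be the coordinate process on c\`adl\`ag paths in $X_\Delta$, with natural filtration $(\cG_t)_t$.
A law $\PP$ on this space is \emph{governed by $(U,f)$} if $Z_0$ has density $f$ on $X$ and
\begin{equation}\label{eq:Governed}
\EE[h(Z_t)\mid\cG_s]=(U^*_{t,s}h)(Z_s),\qquad0\leq s\leq t,
\end{equation}
for every bounded Borel $h\in L^2_\m$.
In this case, $Z_t$ has density $U_{t,0}f\leq\norm{f}_\infty$ on $X$.

\begin{definition}[Associated process]\label{d:Process}
A \emph{non-linear Markov process associated with} a linearization $(\cE^u)_u$ is a family of laws $(\PP_f)_{f\in\cP}$ such that
\begin{enumerate}[$(P_1)$]
\item (\emph{marginals}) under $\PP_f$, the variable $Z_t$ has density $T_tf$ on $X$;
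\item (\emph{non-linear Markov property}, cf.~\cite[Dfn.~2.1]{RR}) for every $s\geq0$, $\PP_f$-a.s.,
\[
\PP_f(Z_{s+\bullet}\in\cdot\mid\cG_s)=\PP_{T_sf}(\,\cdot\mid Z_0=x)\big|_{x=Z_s};
\]
\item (\emph{symmetry}) $\PP_f$ is governed by $(U,f)$ for a propagator $U$ of $(\cE^{T_tf})_t$;
\item (\emph{absorption}) $\PP_f$-a.s., if $Z_r=\Delta$ or $Z_{r-}=\Delta$, then $Z_t=\Delta$ for all $t\geq r$.
\end{enumerate}
\end{definition}

\begin{remark}[Linear case]
If $E=\frac12\cE$ for a regular Dirichlet form $\cE$ with generator $L$, then $\cE^u\coloneqq\cE$ is a linearization.
Its only propagator is $e^{-(t-s)L}$, and $\PP_f$ is the law of Fukushima's process started from $f\m$.
\end{remark}

\section{Locality}\label{s:Locality}
Throughout this section, $E$ is strongly local and superquadratic, and $v=(v_1,\dotsc,v_n)\in\cF_b^n$ is fixed.
Let $\Omega\subset\R^n$ be an open cube containing the closed unit neighborhood of the origin and of the essential range of $v$.
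Let $\rho$ be a smooth probability density supported in the unit ball.
For locally Lipschitz $\Phi\colon\R^n\to\R$ set
\[
\Phi[v]\coloneqq\Phi\circ v-\Phi(0),\qquad G(\Phi)\coloneqq E(\Phi[v]),\qquad G_\rho(\Phi)\coloneqq\int G\big(\Phi(\cdot+y)\big)\rho(y)\diff y.
\]
These quantities depend only on the values of $\Phi$ on a compact subset of $\Omega$, up to an additive constant.
Both $G$ and $G_\rho$ are convex and superquadratic.
By Dominated Convergence and Fatou's Lemma, both are lower semicontinuous along pointwise convergent equi-Lipschitz sequences.

If $\Phi\Psi=0$, one of the two functions vanishes at the origin.
Strong locality thus gives
\begin{equation}\label{eq:Additive}
G(\Phi+\Psi)=G(\Phi)+G(\Psi)\qquad\text{if }\Phi\Psi=0\text{ and }G(\Phi),G(\Psi)<\infty.
\end{equation}
Now, let $G(\Phi)<\infty$, let $(a_k)_{k\in\Z}$ be an increasing arithmetic progression, and let $\psi\colon\R\to\R$ be continuous with slope $c_k$ on $[a_k,a_{k+1}]$.
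Only finitely many of the slices $\Phi_k\coloneqq a_k\vee\Phi\wedge a_{k+1}$ are non-constant on $\Omega$.
Splitting them off one at a time by~\eqref{eq:Additive},
\begin{equation}\label{eq:Slicing}
G(\psi\circ\Phi)=\sum_kG(c_k\Phi_k).
\end{equation}
By integration,~\eqref{eq:Additive} and~\eqref{eq:Slicing} carry over to $G_\rho$ whenever $G$ is finite on all translates of the functions involved.
We write $\theta\coloneqq\dist(\cdot,\Z)$.

\subsection{Lipschitz bounds}
\begin{lemma}\label{l:Lipschitz}
For every $M>0$ there is $C_M<\infty$ such that, for every $M$-Lipschitz $\Phi$,
\begin{enumerate}[$(i)$]
\item $G(\Phi)\leq C_M$;
\item $G_\rho(\Phi)\leq C_M\norm{\rho}_\infty\abs{\supp\Phi}$ if $\supp\Phi$ is compact.
\end{enumerate}
Furthermore, let $(\Phi_k)_k$ and $(\Psi_k)_k$ be equi-Lipschitz sequences. Then,
\begin{enumerate}[$(i)$,resume]
\item if $\Lip(\Phi_k-\Psi_k)\to0$, then $G(\Phi_k)-G(\Psi_k)\to0$ and $G_\rho(\Phi_k)-G_\rho(\Psi_k)\to0$;
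\item if $\supp(\Phi_k-\Psi_k)$ is compact, with measure tending to $0$, then $G_\rho(\Phi_k)-G_\rho(\Psi_k)\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\Psi^h\coloneqq h\Psi(\cdot/h)$.
Let $\cA$ be the set of all Lipschitz $\Psi$ such that
\[
\sup_{h>0,\ y\in\R^n}G\big(s\Psi^h(\cdot+y)\big)<\infty,\qquad s\in\R.
\]
This is a vector space containing the affine functions.
By~\eqref{eq:Contraction}, it is stable under post-composition with Lipschitz functions, hence its bounded elements form an algebra.
In particular, $\cA$ contains the partition of unity $\kappa_z(x)\coloneqq\prod_i(1-\abs{x_i-z_i})_+$, $z\in\Z^n$, and the $4\Z^n$-periodization of each $\kappa_z$.

\paragraph{Proof of $(i)$}
Set $k_z\coloneqq\lfloor\Phi(hz)/h\rfloor$ and $\Lambda\coloneqq\sum_zk_z\kappa_z$.
The functions $\Lambda^h$ are equi-Lipschitz and converge to $\Phi$ as $h\downarrow0$.
Since the sum is locally finite, $G$ is finite on their translates.
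We have
\[
\theta\circ\Lambda=\sum_z\beta_z,\qquad\beta_z\coloneqq\kappa_z\cdot\theta\Big(\sum_{\abs{z'-z}_\infty\leq1}(k_{z'}-k_z)\kappa_{z'}\Big).
\]
The integers $k_{z'}-k_z$ are bounded by $M\sqrt n+1$.
Thus, $\beta_z(\cdot+z)$ ranges in a finite set $\mathcal B\subset\cA$ depending only on $M$ and $n$.
Replacing each $\kappa$ with its periodization shows that the $4\Z^n$-periodization of each $\beta\in\mathcal B$ is in $\cA$.
Applying~\eqref{eq:Additive} within each of the $4^n$ residue classes of $\Z^n$, we find $C$, independent of $h$ and $y$, with
\begin{equation}\label{eq:Patterns}
\sum_{\beta\in\mathcal B}\sum_{z\in\Z^n}G\big(\pm4^n\beta^h(\cdot-hz+y)\big)\leq C.
\end{equation}
By~\eqref{eq:Slicing}, and then by convexity and~\eqref{eq:Additive} within each residue class,
\begin{equation}\label{eq:Fold}
G(\Lambda^h)\leq\sum_\pm G\big(\pm(\theta\circ\Lambda)^h\big)\leq\sum_\pm\sum_zG(\pm4^n\beta_z^h).
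\end{equation}
The right-hand side is at most $2C$, and $(i)$ follows by lower semicontinuity.

\paragraph{Proof of $(ii)$}
Integrating~\eqref{eq:Patterns} over $y\in[0,h]^n$ gives $G_\rho(\pm4^n\beta^h_z)\leq C\norm{\rho}_\infty h^n$.
Moreover,~\eqref{eq:Fold} holds for $G_\rho$, and $\beta_z=0$ unless $\dist(hz,\supp\Phi)\leq h\sqrt n$.
It remains to count such $z$ and let $h\downarrow0$.

\paragraph{Proof of $(iii)$ and $(iv)$}
For $t\in(0,1)$, convexity yields
\[
G(\Psi_k)\leq G(\Phi_k)+t\,G(2\Phi_k)+t\,G\big(2(\Psi_k-\Phi_k)/t\big),
\]
and likewise for $G_\rho$.
We let $k\to\infty$, using $(i)$, resp.\ $(i)$ and $(ii)$, and then $t\downarrow0$.
Exchanging $\Phi_k$ and $\Psi_k$ concludes the proof.
\end{proof}

\subsection{Integral representation}
We localize the energy by folding a function and cutting off the result.
This idea is used by Sasaya~\cite{Sas} to construct energy measures for $p$-energy forms.
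Since $E$ need not be even, our folds are asymmetric.
The convexity of the integrand is obtained by the classical zig-zag argument, cf.~\cite[Ch.~20]{DM}.

\begin{proposition}\label{p:Representation}
There is $F\colon\Omega\times\R^n\to[0,\infty)$, Borel in $x$, convex and superquadratic in $\xi$, and bounded for bounded $\xi$, such that
\[
G_\rho(\Phi)=\int_\Omega F(x,\nabla\Phi(x))\diff x,\qquad\Phi\in C^\infty(\R^n).
\]
\end{proposition}
\begin{proof}
A \emph{cell} is an open convex polytope in $\Omega$.
Partitions into cells are finite, and understood up to boundaries.

\paragraph{Step 1: localization}
For $N\in\N$ let $\sigma_N\colon\R\to[0,1]$ be $(N+1)$-periodic, with slope $1$ on $[0,1]$ and slope $-1/N$ on $[1,N+1]$.
For Lipschitz $\Phi$ set $\Phi^{N,\delta,a}\coloneqq\delta\,\sigma_N(\Phi/\delta+a)$.
As $a$ runs through $a_0,a_0+1,\dotsc,a_0+N$, each slice of $\Phi$ between consecutive levels $\delta(k-a_0)$ receives the slope $1$ once and the slope $-1/N$ exactly $N$ times.
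By~\eqref{eq:Slicing},
\begin{equation}\label{eq:Sawtooth}
\int_0^{N+1}G_\rho(\Phi^{N,\delta,a})\diff a=G_\rho(\Phi)+N\,G_\rho(-\Phi/N),
\end{equation}
and the last term is at most $G_\rho(-\Phi)/N$.
For a cell $O$ let $d_O\coloneqq\dist(\cdot,\R^n\setminus O)$, and set
\[
\mu^N_\Phi(O)\coloneqq\LIM_{\delta\downarrow0}\int_0^{N+1}G_\rho(\Phi^{N,\delta,a}\wedge d_O)\diff a.
\]
Here, $\LIM$ is a Banach limit in the real variable $-\log\delta$, so that it is invariant under dilations of $\delta$.

Let $(O_i)_i$ be a partition of $O$.
The functions $\Phi^{N,\delta,a}\wedge d_O$ and $\sum_i\Phi^{N,\delta,a}\wedge d_{O_i}$ differ only within distance $\delta$ of $\bigcup_i\partial O_i$.
By Lemma~\ref{l:Lipschitz}$(iv)$ and~\eqref{eq:Additive}, $\mu^N_\Phi(O)=\sum_i\mu^N_\Phi(O_i)$.
Furthermore, $\mu^N_\Phi(\Omega)$ equals~\eqref{eq:Sawtooth}.
We may thus define $\mu_\Phi$ as the limit of $\mu_\Phi^N$ along a fixed free ultrafilter on $\N$.
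It is non-negative and additive on cells, and $\mu_\Phi(\Omega)=G_\rho(\Phi)$.
Since $a$ runs over a full period, $\mu_\Phi(O)$ depends only on $\Phi|_O$ up to a constant.

For $s\in(0,1]$ we have $(s\Phi)^{N,\delta,a}\wedge d_O=s\,(\Phi^{N,\delta/s,a}\wedge s^{-1}d_O)$.
Again by Lemma~\ref{l:Lipschitz}$(iv)$, replacing $s^{-1}d_O$ with $d_O$ does not affect the limit.
Hence, $\mu_{s\Phi}\leq s^2\mu_\Phi$.

\paragraph{Step 2: densities}
Write $\mu_\xi$ for $\mu_\Phi$ when $\Phi(x)=\xi\cdot x$.
If $\Phi$ has gradient $\xi_i$ on the cells $O_i$ of a partition of $\Omega$, then
\begin{equation}\label{eq:PiecewiseAffine}
G_\rho(\Phi)=\sum_i\mu_{\xi_i}(O_i).
\end{equation}
Given a cube $Q\subset\Omega$, choose a piecewise affine $\Phi$ with gradient $\xi$ on $Q$, vanishing outside the concentric cube $2Q$, and with $\Lip(\Phi)\leq c_n\abs{\xi}$.
By Lemma~\ref{l:Lipschitz}$(ii)$, $\mu_\xi(Q)\leq G_\rho(\Phi)\leq C\abs{Q}$, uniformly for bounded $\xi$.
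Covering by the cubes of a fine grid extends this bound to all cells.
Thus, $\mu_\xi$ defines a bounded functional on $L^1(\Omega)$, i.e.\ it has a bounded density.

\paragraph{Step 3: convexity}
Fix a cube $Q$ and $\xi,\zeta\in\R^n$, $\zeta\neq0$.
The piecewise affine functions $\Phi_k(x)\coloneqq\xi\cdot x+\big(k^{-1}\theta(k\zeta\cdot x)\big)\wedge d_Q(x)$ converge to $\xi\cdot x$.
Their gradient is $\xi$ outside $Q$, and the characteristic functions of $\{\nabla\Phi_k=\xi\pm\zeta\}$ converge weakly to $\frac12\one_Q$.
By~\eqref{eq:PiecewiseAffine}, Step~2, and lower semicontinuity,
\[
\mu_\xi(Q)\leq\tfrac12\mu_{\xi+\zeta}(Q)+\tfrac12\mu_{\xi-\zeta}(Q).
\]
Being locally bounded, $\xi\mapsto\mu_\xi(Q)$ is convex.

\paragraph{Conclusion}
Let $Q_j(x)$ be the dyadic subcube of $\Omega$ of generation $j$ containing $x$.
Set $F(x,\xi)\coloneqq\limsup_j\mu_\xi(Q_j(x))/\abs{Q_j(x)}$, and $F\coloneqq0$ on the boundaries of dyadic cubes.
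Then, $F$ has the stated properties, and $F(\cdot,\xi)$ is a density of $\mu_\xi$ for every $\xi$.
The formula holds for piecewise affine $\Phi$ by~\eqref{eq:PiecewiseAffine}, and for smooth $\Phi$ by interpolation and Lemma~\ref{l:Lipschitz}$(iii)$.
\end{proof}

\section{Linearization}\label{s:Linearization}
The goal of this section is the following result.

\begin{theorem}[Existence of linearizations]\label{t:Linearization}
Assume that $E$ is either strongly local and superquadratic, or square-convex.
Then, $E$ has a linearization, with $c=8$ in $(L_2)$.
In the first case, if $E$ has absolutely continuous energy, then all the forms $\cE^u$ can be chosen strongly local.
\end{theorem}

We first fix $u\in D$, and set $g\coloneqq A^\circ u$.
A \emph{pre-linearization at $u$} is a form $B$ on $\cF_b$ such that
\begin{equation}\label{eq:Pre}
B(u,w)=\scalar{g}{w},\qquad B(w)\leq8\,b(u)\norm{w}_E^2,\qquad B(\psi\circ w)\leq B(w),
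\end{equation}
for all $w\in\cF_b$ and all smooth $1$-Lipschitz $\psi$ with $\psi(0)=0$.

\subsection{Pre-linearizations}
\begin{proposition}[Strongly local functionals]\label{p:PreLocal}
If $E$ is strongly local and superquadratic, then there is a pre-linearization $B$ at $u$ with the following property.
For all $w\in\cF_b^k$ and all finite families of $\Theta_j\in C^\infty(\R^k)$ and $c_j\in\R$,
\begin{equation}\label{eq:Transfer}
\sum_jc_j\,\nabla\Theta_j\otimes\nabla\Theta_j\geq0\ \text{ on }\R^k\quad\implies\quad\sum_jc_j\,B(\Theta_j[w])\geq0.
\end{equation}
\end{proposition}
\begin{proof}
Let $v\in\cF_b^n$ with $v_1=u$, and adopt the notation of~\S\ref{s:Locality}.
Let $\mathbf e$ be the first coordinate vector.

\paragraph{Step 1: the flux}
For smooth $\Phi$ set $\ell_\rho(\Phi)\coloneqq\int\scalar{g}{\Phi(\cdot+y)[v]}\rho(y)\diff y$.
Since $g\in\partial E(u)$, we have $t\,\ell_\rho(\Phi)\leq G_\rho(x_1+t\Phi)-G_\rho(x_1)$ for $t>0$.
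By Proposition~\ref{p:Representation}, letting $t\downarrow0$,
\[
\ell_\rho(\Phi)\leq\int_\Omega F'(x,\mathbf e;\nabla\Phi)\diff x,
\]
where $F'$ is the one-sided directional derivative in $\xi$.
The right-hand side is a continuous sublinear functional of $\nabla\Phi\in L^1(\Omega;\R^n)$.
By the Hahn--Banach Theorem, there is $z\in L^\infty(\Omega;\R^n)$ with $z(x)\in\partial_\xi F(x,\mathbf e)$ a.e.\ and $\ell_\rho(\Phi)=\int z\cdot\nabla\Phi\diff x$.
In particular, $\int z_1\diff x=\scalar{g}{u}$.

\paragraph{Step 2: a pointwise bound}
Since $F\geq0=F(x,0)$, the subgradient inequality gives $z_1\geq0$ and
\[
s\,z\cdot\xi-z_1\leq F(x,s\xi)\leq s^2F(x,\xi),\qquad s\in[0,1].
\]
Letting $s\downarrow0$ shows that $z=0$ where $z_1=0$.
If $z\cdot\xi>2z_1>0$, the choice $s=2z_1/(z\cdot\xi)$ gives $(z\cdot\xi)^2\leq4z_1F(x,\xi)$.
Arguing in the same way for $-\xi$, and with $0/0\coloneqq0$, we obtain in all cases
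\[
(z\cdot\xi)^2/z_1\leq4\big(z_1+F(x,\xi)+F(x,-\xi)\big).
\]
Thus, the form $B_\rho(\Phi,\Psi)\coloneqq\int_\Omega(z\cdot\nabla\Phi)(z\cdot\nabla\Psi)/z_1\diff x$ on $C^\infty(\R^n)$ satisfies
\[
B_\rho(x_1,\Phi)=\ell_\rho(\Phi),\qquad B_\rho(\Phi)\leq4\big(\scalar{g}{u}+G_\rho(\Phi)+G_\rho(-\Phi)\big).
\]

\paragraph{Step 3: limits}
Let $\supp\rho$ shrink to $\{0\}$ along a sequence.
Then, $\ell_\rho(\Phi)\to\scalar{g}{\Phi[v]}$, and $G_\rho(\Phi)\to G(\Phi)$ by Lemma~\ref{l:Lipschitz}$(iii)$.
Let $B_v$ be the pointwise limit of $B_\rho$ along a free ultrafilter.
By scaling, $B_v(\Phi)\leq8\,b(u)\norm{\Phi[v]}_E^2$.
Hence, $B_v$ descends to a form on the space $\{\Phi[v]:\Phi\in C^\infty(\R^n)\}\subset\cF_b$, where it satisfies the first two conditions in~\eqref{eq:Pre}.
It satisfies~\eqref{eq:Transfer} whenever the entries of $w$ are among those of $v$.

Finally, let $v$ run through the directed set of finite subsets of $\cF_b$ containing $u$.
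Let $B$ be the pointwise limit of $B_v$ along an ultrafilter containing all tails.
The above properties pass to $B$, and the last condition in~\eqref{eq:Pre} is a special case of~\eqref{eq:Transfer}.
\end{proof}

\begin{proposition}[Square-convex functionals]\label{p:PreSquare}
If $E$ is square-convex, then there is a pre-linearization at $u$.
\end{proposition}
\begin{proof}
On the linear span of the functions $dv\,dw$, with $v,w\in\cF_b$, define the finite sublinear functional
\[
q(k)\coloneqq\inf\Big\{\sum_i\lambda_i\big(\scalar{g}{u}+2E(v_i)\big):\lambda_i>0,\ v_i\in\cF_b,\ k\leq\sum_i\lambda_i(dv_i)^2\Big\}\geq0.
\]
We claim that $\scalar{g}{w}\leq q(du\,dw)$.
Indeed, let $du\,dw\leq\sum_i\lambda_i(dv_i)^2$, and set $\lambda\coloneqq\sum_i\lambda_i$ and $w'\coloneqq w-\lambda u$.
For small $t>0$,
\[
\big(d(u+tw')\big)^2\leq(1-2t\lambda)(du)^2+2t\sum_i\lambda_i(dv_i)^2+t^2(dw')^2.
\]
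The coefficients add up to $1+t^2$.
By square-convexity, $w_t\coloneqq(u+tw')/\sqrt{1+t^2}$ satisfies
\[
\scalar{g}{w_t-u}\leq E(w_t)-E(u)\leq2t\sum_i\lambda_iE(v_i)+t^2E(w').
\]
Dividing by $t$ and letting $t\downarrow0$ proves the claim.

Thus, $du\,dw\mapsto\scalar{g}{w}$ is well-defined, and it extends to a linear functional $\Lambda\leq q$.
Since $q(k)=0$ for $k\leq0$, the functional $\Lambda$ is positive.
The form $B(v,w)\coloneqq\Lambda(dv\,dw)$ satisfies $B(w)\leq\scalar{g}{u}+2E(w)$, and~\eqref{eq:Pre} follows by scaling and positivity.
\end{proof}

\subsection{Lower semicontinuous relaxations}
A pre-linearization need not be closable.
We extend $w\mapsto B(w)$ by $+\infty$ outside $\cF_b$, and denote by $\cE$ its lower semicontinuous envelope on $L^2_\m$.
This envelope is a closed form, see~\cite{Sim} or~\cite[Ch.~11]{DM}.

\begin{lemma}\label{l:Relaxation}
The form $\cE$ is a Dirichlet form satisfying $(L_1)$ and $(L_2)$ at $u$, with $c=8$.
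If $B$ satisfies~\eqref{eq:Transfer} and $E$ has absolutely continuous energy, then $\cE$ is strongly local.
\end{lemma}
\begin{proof}
Smooth normal contractions do not increase $\cE$, hence neither does the unit contraction.
Truncations do not increase $\norm{\cdot}_E$, so that the bound in $(L_2)$ extends from $\cF_b$ to $\cF$.
Every element of $D(\cE)$ is the $L^2_\m$-limit of an $\cE$-bounded sequence in $\cF_b$, thus $\cF_b$ is dense in $D(\cE)$.
Since $B(w-u)\geq0$, we have $B(w)\geq2\scalar{g}{w}-\scalar{g}{u}$, with equality at $w=u$.
The same then holds for $\cE$.
That is, $u$ minimizes $\cE-2\scalar{g}{\cdot}$, which is $(L_1)$.

\paragraph{Strong locality}
Fix $(\phi,\psi)\in\cN$ and $t\in\R$, and set $w\coloneqq\psi+t\phi$.
Choose $w_k\in\cF_b$ with $w_k\to w$ and $B(w_k)\to\cE(w)$.
After a smooth truncation, $(w_k)_k$ is uniformly bounded.
Choose $\chi\in\cC$ with $\chi=1$ on $\supp\phi$ and $\supp\chi\subset\{\psi=1\}$, and a smooth $\eta\colon\R\to[0,1]$ equal to $1$ near $0$ and to $0$ near $1$.
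Set
\[
w_k'\coloneqq1+(w_k-1)\,\eta(\chi)\in\cF_b,\qquad r_k\coloneqq(w_k-1)\,\eta'(\chi)\in\cF_b.
\]
Then, $w_k'\to\psi$ and $r_k\to0$ in $L^2_\m$.
Regard these as smooth functions of $(w_k,\chi)$.
We have $\nabla w'_k=\eta(\chi)\nabla w_k+r_k\nabla\chi$.
The tensor squares of the gradients of $\delta r_k\sin(\chi/\delta)$ and $\delta r_k\cos(\chi/\delta)$ add up to $r_k^2\,\nabla\chi\otimes\nabla\chi+\delta^2\,\nabla r_k\otimes\nabla r_k$.
By~\eqref{eq:Transfer}, for $\eps,\delta>0$,
\[
B(w'_k)\leq(1+\eps)B(w_k)+(1+\eps^{-1})\Big(B\big(\delta r_k\sin(\chi/\delta)\big)+B\big(\delta r_k\cos(\chi/\delta)\big)\Big).
\]
We let $\delta\downarrow0$, then $k\to\infty$, using~\eqref{eq:Pre} and $(E_4)$, and finally $\eps\downarrow0$.
This gives $\cE(\psi)\leq\cE(\psi+t\phi)$ for all $t$, whence $\cE(\phi,\psi)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:Linearization}]
It remains to choose the forms measurably in $u$.
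The set $D$ and the map $A^\circ$ are Borel, since $D(A)$ is the set where the Yosida regularizations of $A$ stay bounded, and $A^\circ$ is their limit~\cite[Prop.~2.6]{Bre}.
Let $\mathcal R$ be the Polish space of non-negative self-adjoint contractions on $L^2_\m$, with the strong operator topology.
The function
\[
\cE_R(w)\coloneqq\sup_{h\in L^2_\m}\big(2\scalar{w}{h}-\scalar{Rh}{h}\big)-\norm{w}^2
\]
is jointly lower semicontinuous in $(R,w)$.
If it is finite on a dense set, then $R=(1+L)^{-1}$ for a self-adjoint $L\geq0$, and $\cE_R$ is the form of $L$.
Consider the pairs $(u,R)\in D\times\mathcal R$ such that
\begin{itemize}
\item $R(u+A^\circ u)=u$;
\item $\cE_R(w)\leq8\,b(u)\norm{w}_E^2$ for all $w\in\cF$, which is a closed condition on $(R,b(u))$;
\item $\inf_{\phi\in\cC_0}\big(\cE_R(Rh-\phi)+\norm{Rh-\phi}^2\big)=0$ for all $h$ in a fixed countable dense set;
\item $\cE_R(0\vee\phi\wedge1)\leq\cE_R(\phi)$ for all $\phi\in\cC_0$.
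\end{itemize}
These Borel conditions say exactly that $\cE_R$ is a Dirichlet form satisfying $(L_1)$ and $(L_2)$ at $u$, with $c=8$.
For the last assertion of the theorem, we add the Borel condition that $\cE_R$ vanish on $\cN$.
By Propositions~\ref{p:PreLocal} and~\ref{p:PreSquare} and Lemma~\ref{l:Relaxation}, every $u\in D$ occurs in such a pair.
The Jankov--von Neumann Theorem~\cite[Thm.~18.1]{Kec} provides a universally measurable selection $u\mapsto R$.
\end{proof}

\section{Time-dependent Dirichlet forms}\label{s:TimeDependent}
The functional $E$ plays no role in this section.
The space $\cC$ may be any uniformly dense subspace of $C_c(X)$ which is stable under normal contractions.

\subsection{Selection}
Convergence of operators is understood in the weak, resp.\ strong, operator topology.
Products are only separately weakly continuous, so that weak limits of evolution families need not be evolution families.
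We circumvent this by using points at which weak and strong convergence agree, a Baire-category device in the spirit of Namioka~\cite{Nam}.

Let $H$ be a separable Hilbert space.
A \emph{system} on $[0,T]$ is a family $(K_{t,s})_{0\leq s\leq t\leq T}$ of non-empty weakly compact sets of linear contractions on $H$ such that $K_{t,r}K_{r,s}\subset K_{t,s}$ and, for every $h\in H$,
\[
\omega_h(\delta)\coloneqq\sup\big\{\norm{Uh-h}+\norm{U^*h-h}:U\in K_{t,s},\ t-s\leq\delta\big\}\longrightarrow0\qquad\text{as }\delta\downarrow0.
\]
In particular, $K_{s,s}=\{1\}$.
If $s\leq s_k\leq t_k\leq t$, with $s_k\to s$ and $t_k\to t$, then
\begin{equation}\label{eq:Closed}
U_k\in K_{t_k,s_k},\quad U_k\to U\text{ weakly}\quad\implies\quad U\in K_{t,s}.
\end{equation}
Indeed, multiplying $U_k$ by elements of $K_{t,t_k}$ and $K_{s_k,s}$ does not change the weak limit.

\begin{lemma}[Selection]\label{l:Selection}
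For every system there are $U_{t,s}\in K_{t,s}$ with $U_{t,r}U_{r,s}=U_{t,s}$ for all $s\leq r\leq t$.
\end{lemma}
\begin{proof}
By compactness and Zorn's Lemma, we may assume that the system is minimal under inclusion.
Fix a countable dense set $H_0\subset H$.
Let $K^\circ_{t,s}$ be the set of common continuity points of the lower semicontinuous functions $U\mapsto\norm{Uh}$, $h\in H_0$, on the compact metrizable space $K_{t,s}$.
It is dense by Baire's Theorem.
A sequence in $K_{t,s}$ converging weakly to a point of $K^\circ_{t,s}$ converges strongly.

\paragraph{Step 1: chains}
A \emph{chain} on $[s,t]$ consists of a closed well-ordered set $R\subset[s,t]$ containing $s$ and $t$, and of an operator $\Pi_{a^+,a}\in K^\circ_{a^+,a}$ for each $a\in R\setminus\{t\}$, where $a^+$ is the successor of $a$.
The set $R$ is countable, and the \emph{gaps} $[a,a^+)$ partition $[s,t)$.
We define $\Pi_{c,a}\in K_{c,a}$, for $a\leq c$ in $R$, by transfinite recursion on $c$: at successors by multiplication, and at limit points by $\Pi_{c,a}\coloneqq\text{w-}\lim_{c'\uparrow c}\Pi_{c',a}$.
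The limit exists since
\[
\abs{\scalar{(\Pi_{c'',a}-\Pi_{c',a})h}{h'}}\leq\norm{h}\,\omega_{h'}(c''-c'),\qquad a\leq c'\leq c''<c,
\]
and it is in $K_{c,a}$ by~\eqref{eq:Closed}.
The identity $\Pi_{c,c'}\Pi_{c',a}=\Pi_{c,a}$ is preserved throughout the recursion.

For finite $S\subset H$ and $\eps>0$, a chain is \emph{$(S,\eps)$-fine} if
\[
a^+-a\leq\eps\qquad\text{and}\qquad\omega_{\Pi_{a,s}h}(a^+-a)\leq\eps,\qquad a\in R\setminus\{t\},\quad h\in S.
\]
Such chains exist.
Indeed, once a chain is constructed up to $a<t$, it suffices to choose $a^+$ close enough to $a$.
Taking suprema at limit stages, we reach $t$ at a countable ordinal.

\paragraph{Step 2: products of fine chains are dense}
Let $\Gamma_{t,s}(S,\eps)$ be the set of the products $\Pi_{t,s}$ of all $(S,\eps)$-fine chains.
The intersection $K'_{t,s}$, over all $S$ and $\eps$, of the weak closures of these sets is non-empty by compactness.
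Concatenating chains,
\[
\Gamma_{t,r}(US,\eps)\,U\subset\Gamma_{t,s}(S,\eps),\qquad U\in\Gamma_{r,s}(S,\eps).
\]
We take closures first in the left factor, which gives $K'_{t,r}U\subset\overline{\Gamma_{t,s}(S,\eps)}$, and then in $U$.
This shows that $K'_{t,r}K'_{r,s}\subset K'_{t,s}$.
By minimality $K'=K$, i.e.\ each $\Gamma_{t,s}(S,\eps)$ is weakly dense in $K_{t,s}$.
Consequently, every element of $K^\circ_{t,s}$ is a \emph{strong} limit of elements of $\Gamma_{t,s}(S,\eps)$.

\paragraph{Step 3: refinement}
We construct chains $(R_k,\Pi^k)$ on $[0,T]$ with $R_k\subset R_{k+1}$, starting from any chain.
Enumerate $H_0$, and each $R_k$ once it is constructed.
Let $\Sigma_k$ be the finite set of pairs $(s,h)$, with $s$ among the first $k$ elements of one of $R_1,\dotsc,R_k$, and $h$ among the first $k$ elements of $H_0$.

Given $(R_k,\Pi^k)$, choose $\eps_a>0$, for $a\in R_k\setminus\{T\}$, with $\sum_a\eps_a\leq2^{-k}$.
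Set $S_a\coloneqq\{\Pi^k_{a,s}h:(s,h)\in\Sigma_k,\ s\leq a\}$.
By Step~2, there is an $(S_a,2^{-k})$-fine chain on $[a,a^+]$ whose product differs from $\Pi^k_{a^+,a}$ by at most $\eps_a$ on $S_a$.
The union of these chains is a chain $(R_{k+1},\Pi^{k+1})$.
By transfinite induction on $t$, using the weak lower semicontinuity of the norm at limit points,
\begin{equation}\label{eq:Cauchy}
\norm{\Pi^{k+1}_{t,s}h-\Pi^k_{t,s}h}\leq\sum_{s\leq a<t}\eps_a\leq2^{-k},\qquad(s,h)\in\Sigma_k,\quad s\leq t\in R_k.
\end{equation}
Thus, for $s\leq t$ in the dense set $R\coloneqq\bigcup_kR_k$, the strong limit $U_{t,s}\coloneqq\lim_k\Pi^k_{t,s}\in K_{t,s}$ exists.
These limits satisfy the composition rule.

\paragraph{Step 4: extension to all times}
Let $(s,h)\in\Sigma_k$, and let $[c,c^+)$ be a gap of $R_{k+1}$ with $c\geq s$.
Let $a$ be the left endpoint of the gap of $R_k$ containing it, and set $w\coloneqq\Pi^{k+1}_{c,a}\Pi^k_{a,s}h$.
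By~\eqref{eq:Cauchy}, $\norm{U_{c,s}h-w}\leq2\cdot2^{-k}$.
By fineness, $\omega_w(c^+-c)\leq2^{-k}$.
Hence,
\[
\norm{U_{t,s}h-w}\leq3\cdot2^{-k},\qquad t\in R\cap[c,c^+].
\]
A point outside $R$ is interior to a gap of every $R_{k+1}$.
Therefore, for $s\in R$, the map $R\ni t\mapsto U_{t,s}$ has a two-sided strong limit at each point of $(s,T)\setminus R$.
Furthermore, $\norm{U_{t,s}h-U_{t,s'}h}\leq\omega_h(\abs{s-s'})$ for $s,s'\leq t$ in $R$.

For arbitrary $s<t$, choose $s_j\to s$ and $t_j\to t$ in $R$, taking constant sequences at points of $R$.
For $r\in R\cap(s,t)$, both factors in $U_{t_j,s_j}=U_{t_j,r}U_{r,s_j}$ converge strongly, to limits independent of the sequences.
The resulting operators $U_{t,s}$ satisfy the composition rule, and belong to $K_{t,s}$ by~\eqref{eq:Closed}.
\end{proof}

\subsection{Propagators}
Fix an admissible family $(\cE_t)_t$.
Concatenations of weak solutions are weak solutions.
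Furthermore, by~\eqref{eq:Weak}, a sequence of weak solutions with the same initial datum has a subsequence converging to a weak solution, weakly in $\cV_{s,t}$ and weakly in $L^2_\m$ at every time.

Let $K_{t,s}$ be the set of linear contractions $U$ which satisfy $(U_2)$ and $(U_4)$ on $[s,t]$, and such that every $h$ is joined to $Uh$ by a weak solution on $[s,t]$.

\begin{theorem}[Existence of propagators]\label{t:Propagator}
The sets $K_{t,s}$ form a system on every bounded interval.
The propagators of $(\cE_t)_t$ are exactly the families $U_{t,s}\in K_{t,s}$ satisfying $(U_1)$.
In particular, a propagator exists.
\end{theorem}
\begin{proof}
By the above observations, $K_{t,s}$ is weakly compact and $K_{t,r}K_{r,s}\subset K_{t,s}$.
By~\eqref{eq:EVI} and $(U_4)$, both $\norm{U\phi-\phi}^2$ and $\norm{U^*\phi-\phi}^2$ are at most $\frac12e_\phi(s,t)$ for $\phi\in\cC$.
Since $\cC$ is dense, $\omega_h(\delta)\to0$ for all $h$.

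\paragraph{Claim: $K_{t,s}$ is non-empty}
For $\lambda>0$ set $R_r\coloneqq(1+\lambda L_r)^{-1}$, which is strongly measurable in $r$ by functional calculus.
The solution operator of $\dot v=-\lambda^{-1}(1-R_r)v$ is
\[
U^\lambda\coloneqq e^{-(t-s)/\lambda}\sum_{k\geq0}\lambda^{-k}\int_{s<r_1<\dots<r_k<t}R_{r_k}\cdots R_{r_1}\diff r_1\cdots\diff r_k,
\]
and it satisfies $(U_2)$.
Given a solution $v$, the curve $w_r\coloneqq R_rv_r$ satisfies
\[
\tfrac{\diff}{\diff r}\scalar{v_r}{\phi}=-\cE_r(w_r,\phi),\qquad\tfrac12\tfrac{\diff}{\diff r}\norm{v_r}^2=-\cE_r(w_r)-\lambda^{-1}\norm{v_r-w_r}^2.
\]
These identities imply~\eqref{eq:EVI} for $v$.
Since $(U^\lambda)^*$ is the solution operator for the time-reversed family, $(U_4)$ holds for $U^\lambda$.
As $\lambda\downarrow0$ with fixed initial datum, $w$ is bounded in $\cV_{s,t}$ and $v-w\to0$ in $L^2(s,t;L^2_\m)$.
Thus, along subsequences, $v$ converges weakly at each time to a weak solution.
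Every weak accumulation point of $U^\lambda$ is therefore in $K_{t,s}$.

\paragraph{Conclusion}
Propagators take values in $K_{t,s}$ by definition.
Conversely, let $U_{t,s}\in K_{t,s}$ satisfy $(U_1)$.
By concatenation, for each finite set of times there is a weak solution agreeing with $r\mapsto U_{r,s}h$ on it.
By compactness, there is one agreeing with it on a dense set of times.
Both curves are weakly continuous, whence $(U_3)$.
Existence follows by applying Lemma~\ref{l:Selection} on each interval $[k,k+1]$ and composing.
\end{proof}

\begin{proposition}[Forms from propagators]\label{p:Recovery}
Let $U$ be a propagator and $\phi,\psi\in\cC$.
Then, as the mesh of the partition $(t_i)_i$ of $[s,t]$ tends to $0$,
\[
\sum_i\scalar{\phi-U_{t_{i+1},t_i}\phi}{\psi}\longrightarrow\int_s^t\cE_r(\phi,\psi)\diff r.
\]
\end{proposition}
\begin{proof}
Set $v_r\coloneqq U_{r,t_i}\phi$ for $r\in[t_i,t_{i+1})$.
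By~\eqref{eq:Weak}, the sum equals $\int_s^t\cE_r(v_r,\psi)\diff r$, and
\[
2\int_s^t\cE_r(v_r)\diff r\leq\sum_i\big(\norm{\phi}^2-\norm{U_{t_{i+1},t_i}\phi}^2\big)\leq2\sum_i\scalar{\phi-U_{t_{i+1},t_i}\phi}{\phi}=2\int_s^t\cE_r(v_r,\phi)\diff r.
\]
Thus, $v$ is bounded in $\cV_{s,t}$.
Since $v_r\to\phi$ in $L^2_\m$ uniformly in $r$, we have $v\to\phi$ weakly in $\cV_{s,t}$.
\end{proof}

\subsection{Path regularity}
We approximate $\phi(Z)$ uniformly by quasimartingales, by solving a discrete double-obstacle problem.
For the related use of obstacle problems in parabolic potential theory, see~\cite{Pie,Sta}.

\begin{theorem}[Paths]\label{t:Paths}
Let $U$ be a propagator of an admissible family, and $f\in\cP$.
Then, there is a unique law on c\`adl\`ag paths in $X_\Delta$ governed by $(U,f)$.
If a.e.\ $\cE_t$ is strongly local, then a.s.\ $Z_t=Z_{t-}$ for all $t>0$ with $Z_{t-}\in X$.
\end{theorem}
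\begin{proof}
Each $U^*_{t,s}$ is represented by a sub-Markovian kernel on $X$, unique up to $\m$-negligible sets.
We complete it to a Markov kernel on $X_\Delta$ fixing $\Delta$.
All one-dimensional marginals are bounded by $\norm{f}_\infty\m$ on $X$, so that $(U_1)$ yields consistent finite-dimensional distributions.
Let $Z$ be the process given by Kolmogorov's Theorem.
It is stochastically right-continuous, since, for $\phi\in\cC$ and as $t\downarrow s$,
\[
\EE\big[(\phi(Z_t)-\phi(Z_s))^2\big]=\scalar{U^*_{t,s}\phi^2-2\phi\,U^*_{t,s}\phi+\phi^2}{U_{s,0}f}\longrightarrow0.
\]

\paragraph{Upcrossings}
Fix $\phi\in\cC$, $\eps>0$, and $0\leq t_0<\dots<t_N\leq T$.
Set $w_N\coloneqq\phi$ and, recursively,
\[
\tilde w_i\coloneqq U^*_{t_{i+1},t_i}w_{i+1},\qquad w_i\coloneqq(\phi-\eps)\vee\tilde w_i\wedge(\phi+\eps).
\]
Pointwise, $\abs{w_i-\phi}^2+2\eps\abs{w_i-\tilde w_i}\leq\abs{\tilde w_i-\phi}^2$.
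Integrating and using $(U_4)$,
\[
\norm{w_i-\phi}^2+2\eps\norm{w_i-\tilde w_i}_{L^1_\m}\leq\norm{w_{i+1}-\phi}^2+\tfrac12e_\phi(t_i,t_{i+1}).
\]
We sum over $i$.
The variables $W_i\coloneqq w_i(Z_{t_i})$ satisfy $\abs{W_i-\phi(Z_{t_i})}\leq\eps$ and
\[
\sum_i\EE\,\big\lvert\EE[W_{i+1}-W_i\mid\cG_{t_i}]\big\rvert\leq\norm{f}_\infty\sum_i\norm{w_i-\tilde w_i}_{L^1_\m}\leq\frac{\norm{f}_\infty\,e_\phi(0,T)}{4\eps}\eqqcolon V.
\]
Let $\nu$ be the number of upcrossings of an interval of length $3\eps$ by $(\phi(Z_{t_i}))_i$.
Sum the increments of $W$ over the upcrossings, including a last incomplete one.
This is a transform of $W$ by a predictable $\{0,1\}$-valued sequence, so that its expectation is at most $V$.
Each completed upcrossing contributes at least $\eps$.
Therefore,
\[
\eps\,\EE[\nu]\leq V+2\norm{\phi}_\infty+2\eps,
\]
independently of the times $t_i$.
Countably many functions in $\cC$ separate the points of the compact space $X_\Delta$.
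Hence, a.s., $Z$ has one-sided limits along the rationals at every time.
Its right limits define a c\`adl\`ag modification.
Uniqueness holds since~\eqref{eq:Governed} determines the finite-dimensional distributions.

\paragraph{Continuity}
Let $(\phi,\psi)\in\cN$, and let $(t_i)_i$ run through partitions of $[0,T]$ with vanishing mesh.
Since $\phi\psi=\phi$, by Proposition~\ref{p:Recovery},
\[
\EE\sum_i\phi(Z_{t_i})\big(1-\psi(Z_{t_{i+1}})\big)\leq\norm{f}_\infty\sum_i\scalar{\phi-U_{t_{i+1},t_i}\phi}{\psi}\longrightarrow\norm{f}_\infty\int_0^T\cE_r(\phi,\psi)\diff r=0.
\]
By Fatou's Lemma, a.s.\ $\phi(Z_{t-})(1-\psi(Z_t))=0$ for all $t>0$.
The assertion follows from the choice of $\cN$.
\end{proof}

\section{Non-linear Markov processes}\label{s:Process}
\subsection{Construction}
Fix a linearization $(\cE^u)_u$ of $E$.
Although we do not know that weak solutions are unique, every propagator reproduces the non-linear flow.

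\begin{lemma}\label{l:WeakStrong}
Let $f\in\cP$, and $U$ be a propagator of $(\cE^{T_tf})_t$.
Then, $U_{t,0}f=T_tf$ for all $t\geq0$; in particular, $T_tf\in\cP$.
Furthermore, the law governed by $(U,f)$ satisfies $(P_4)$.
\end{lemma}
\begin{proof}
Set $u_r\coloneqq T_rf$ and $\cE_r\coloneqq\cE^{u_r}$, and fix $0<s<t$.
A \emph{test curve} is a continuous piecewise affine map $\psi\colon[s,t]\to\cC$.

\paragraph{Claim: $u$ is a limit of test curves in $\mathcal W\coloneqq H^1(s,t;L^2_\m)\cap\cV_{s,t}$}
By Lemma~\ref{l:Baire}, $\norm{u_r}_E$ is bounded on $[s,t]$.
By $(L_2)$ and~\eqref{eq:Dissipation}, the piecewise affine interpolants of $u$ are bounded in the Hilbert space $\mathcal W$, hence they converge to $u$ weakly in $\mathcal W$.
In the same way, by $(R_2)$, each interpolant is a weak limit of test curves.
Since test curves form a linear space, the claim follows.

\paragraph{Marginals}
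Let $\psi$ be a test curve, and $v$ be a weak solution on $[a,c]\subset[s,t]$.
By $(L_1)$, $\cE_r(u_r,\cdot)=-\scalar{\dot u_r}{\cdot}$ for a.e.~$r$.
Together with~\eqref{eq:Weak}, this gives
\begin{align*}
\tfrac12\norm{v_c-\psi_c}^2-\tfrac12\norm{v_a-\psi_a}^2&\leq\int_a^c\Big(-\cE_r(v-u,v-\psi)+\scalar{\dot u-\dot\psi}{v-\psi}\Big)\diff r\\
&\leq\int_a^c\Big(\tfrac14\cE_r(u-\psi)+\norm{\dot u-\dot\psi}\big(\norm{v_a}+\norm{\psi}\big)\Big)\diff r.
\end{align*}
Let $Y\subset X$ be a Borel set containing the supports of all $\psi_r$.
Given $s=t_0<\dots<t_N=t$, set $h_0\coloneqq\one_Yu_s$ and $h_{i+1}\coloneqq\one_YU_{t_{i+1},t_i}h_i$.
We have $\norm{h_i}\leq\norm{f}$, and multiplication by $\one_Y$ does not increase the distance to any $\psi_r$.
We sum the above estimate over the intervals $[t_i,t_{i+1}]$, and choose $\psi$ close to $u$ in $\mathcal W$.
Thus, for every $\eps>0$ there is a compact $Y_\eps$ such that
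\begin{equation}\label{eq:Killed}
\norm{h_N-u_t}\leq\eps\qquad\text{for every partition and every }Y\supset Y_\eps.
\end{equation}
Choosing $Y=X$ gives $U_{t,s}u_s=u_t$.
Hence, $\norm{U_{t,0}f-u_t}\leq\norm{U_{s,0}f-u_s}$, which vanishes as $s\downarrow0$.

\paragraph{Absorption}
The function $h_N$ is the density of $Z_t$ on the event that $Z_{t_i}\in Y$ for all $i$.
By~\eqref{eq:Killed} and right-continuity, for every compact $Y'\subset X$,
\[
\PP\big(Z_t\in Y',\ Z_r\notin Y_\eps\text{ for some }r\in[s,t]\big)\leq\eps\,\m(Y')^{1/2}.
\]
Therefore, a.s., for all rational $0<s<t$ with $Z_t\in X$, the path on $[s,t]$ is relatively compact in $X$.
This proves $(P_4)$ for $r>0$.
For $r=0$ it follows from~\eqref{eq:Governed}.
\end{proof}

\begin{theorem}[Existence of the process]\label{t:Process}
Every linearization of a regular Dirichlet functional has an associated non-linear Markov process.
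If all the forms $\cE^u$ are strongly local, then its paths are a.s.\ continuous in $X_\Delta$.
\end{theorem}
\begin{proof}
Denote by $K^f_{t,s}$ the system of $(\cE^{T_tf})_t$, and note that $K^f_{t,s}=K^{T_sf}_{t-s,0}$.
A \emph{cocycle} on a $T_\bullet$-invariant set $\cP'\subset\cP$ is a family $U^f_t\in K^f_{t,0}$, for $f\in\cP'$ and $t\geq0$, with $U^f_{s+t}=U^{T_sf}_tU^f_s$.

\paragraph{Claim: there is a cocycle on $\cP$}
On the set of fixed points of $T_\bullet$ in $\cP$, the family $U^f_t\coloneqq e^{-tL^f}$ is a cocycle.
By Zorn's Lemma, it has a maximal extension, defined on some $\cP'$.
Suppose that $f\in\cP\setminus\cP'$, set $I\coloneqq\{s:T_sf\in\cP'\}$, and let $V$ be a propagator of $(\cE^{T_tf})_t$.
If $I$ is empty, set $U\coloneqq V$.

Otherwise, $I$ is a half-line with left endpoint $\tau$.
Set $U_{t,s}\coloneqq U^{T_sf}_{t-s}$ for $s\in I$ and $t\geq s$.
If $\tau\notin I$ and $t>\tau$, let $U_{t,\tau}$ be the strong limit of $U_{t,s}$ as $s\downarrow\tau$.
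It exists since $\norm{U_{t,s}h-U_{t,s'}h}\leq\omega_h(\abs{s-s'})$, and it is in $K^f_{t,\tau}$ by~\eqref{eq:Closed}.
Finally, set $U_{t,s}\coloneqq V_{t,s}$ for $s\leq t\leq\tau$, and $U_{t,s}\coloneqq U_{t,\tau}V_{\tau,s}$ for $s<\tau<t$.

In both cases $U$ is a propagator, by Theorem~\ref{t:Propagator}.
Since $\frac{\diff}{\diff t}E(T_tf)=-\norm{\frac{\diff}{\diff t}T_tf}^2$, periodic points of $T_\bullet$ are fixed.
Thus, $s\mapsto T_sf$ is injective outside $I$, and $U^{T_sf}_t\coloneqq U_{s+t,s}$ extends the cocycle to the orbit of $f$.
This contradicts maximality.

\paragraph{Conclusion}
For $f\in\cP$, the operators $U^f_{t,s}\coloneqq U^{T_sf}_{t-s}$ form a propagator of $(\cE^{T_tf})_t$.
Let $\PP_f$ be the law governed by $(U^f,f)$, given by Theorem~\ref{t:Paths}.
Then, $(P_3)$ holds by construction, and $(P_1)$ and $(P_4)$ hold by Lemma~\ref{l:WeakStrong}.
Under $\PP_f$ and conditionally on $\cG_s$, the process $Z_{s+\bullet}$ is a Markov process started at $Z_s$, whose transition operators are the adjoints of $U^f_{s+t,s+r}=U^{T_sf}_{t,r}$.
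These are the transition operators of $\PP_{T_sf}$, whose initial law is the law of $Z_s$.
This is $(P_2)$.
In the strongly local case, Theorem~\ref{t:Paths} excludes jumps from $X$, and $(P_4)$ excludes jumps from $\Delta$.
\end{proof}

Theorem~\ref{t:Main} is the combination of Theorems~\ref{t:Linearization} and~\ref{t:Process}.

\subsection{Examples}
\begin{example}[Metric measure spaces]\label{e:Cheeger}
In the setting of Corollary~\ref{c:Cheeger}, let $E(v)\coloneqq\frac1p\int\abs{Dv}^p\diff\m$ if all truncations of $v\in L^2_\m$ are in $W^{1,p}(X,\mathsf d,\m)$, and $E(v)\coloneqq\infty$ otherwise.
Here, $\abs{Dv}$ is the minimal $p$-weak upper gradient; see~\cite{AGS,HKST} for its calculus rules.
The functional $E$ is convex, lower semicontinuous, and $p$-homogeneous.
Since $\abs{Dv}=\abs{Dw}$ a.e.\ on each level set of $v-w$, it is a strongly local Dirichlet functional.
It is regular by truncation, cut-off, and the density in energy of Lipschitz functions~\cite{AGS}.
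Finally,
\[
\big\lvert D\big(\delta\,r\sin(\chi/\delta+a)\big)\big\rvert\leq\abs{r}\,\abs{D\chi}+\delta\,\abs{Dr},
\]
so that $(E_4)$ holds by Dominated Convergence.
This proves Corollary~\ref{c:Cheeger}.
\end{example}

\begin{example}[Finsler structures]\label{e:Finsler}
Let $X$ be $\R^d$ or a closed Riemannian manifold, with its volume measure, and let $p\geq2$.
Let $W(x,\xi)$ be measurable in $x$, convex and superquadratic in $\xi$, and comparable to $\abs{\xi}^p$.
By the same arguments, $E(v)\coloneqq\int W(x,\nabla v)\diff\m$ has an associated process with continuous paths.
This covers the heat flow of every norm on $\R^d$, including asymmetric and crystalline ones, and of every closed Finsler manifold.
\end{example}

\begin{example}[Non-local energies and fractals]\label{e:NonLocal}
For $p\geq2$ and $s\in(0,1)$, the regular Dirichlet functional $\frac1p\iint\abs{v(x)-v(y)}^p\abs{x-y}^{-d-sp}\diff x\diff y$ on $L^2(\R^d)$ is square-convex by Jensen's inequality.
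More generally, let $E$ be a $p$-energy form, $p\geq2$, with the generalized $p$-contraction property of~\cite{KS}, which is verified there for self-similar energies on fractals.
This property contains the inequality $E(\Phi\circ v)^{2/p}\leq\sum_iE(v_i)^{2/p}$ for all $\Phi\colon\R^n\to\R$ which vanish at $0$ and are $1$-Lipschitz for the Euclidean norm.
If $(dw)^2\leq\sum_i\lambda_i(dv_i)^2$, then $w=\Phi(\sqrt{\lambda_1}v_1,\dotsc,\sqrt{\lambda_n}v_n)$ for such a $\Phi$, by McShane's extension.
Thus, $E$ is square-convex by Jensen's inequality, and Theorem~\ref{t:Main} applies whenever $E$ is regular and lower semicontinuous on $L^2_\m$.
\end{example}

\subsection{On the necessity of superquadratic scaling}
For $1<p<2$, the $p$-energy on the circle satisfies all the assumptions in case $(a)$ of Theorem~\ref{t:Main} except for $(E_2)$.
It has no associated process, whatever forms one allows in $(P_3)$.

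\begin{proposition}\label{p:Sharp}
Let $X=\R/\Z$ with the Lebesgue measure, $1<p<2$, and $E(v)\coloneqq\frac1p\int\abs{v'}^p\diff\m$.
There is $f\in\cP$ such that no law on c\`adl\`ag paths satisfies both $(P_1)$ and~\eqref{eq:Governed} for operators $U_{t,s}$ satisfying $(U_2)$.
\end{proposition}
\begin{proof}
Let $\psi$ minimize $E$ among mean-zero functions with $\norm{\psi}=1$.
Then, $\psi$ is continuous, and $\lambda\psi\in\partial E(\psi)$ for some $\lambda>0$.
Let $a\geq0$ solve $\dot a=-\lambda a^{p-1}$ with $a(0)=1/(2\norm{\psi}_\infty)$.
Since $p<2$, it first vanishes at a finite time $t_*$.
For $f\coloneqq1+a(0)\psi$, we have $T_tf=1+a(t)\psi\geq\frac12$.

Suppose that such a law $\PP$ exists.
Then, $U_{t,s}T_sf=T_tf$.
Both densities have mass $1$, hence $U^*_{t,s}1=1$, and therefore $U_{t,s}1=1$ by $(U_2)$.
Consequently, $U_{t,s}\psi=\frac{a(t)}{a(s)}\psi$ for $s<t_*$.
The law $\PP'\coloneqq f(Z_0)^{-1}\PP$ has the same transition operators as $\PP$, and all its marginals equal $\m$.
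Thus, for every $s<t_*$,
\[
\EE'\big[(\psi(Z_t)-\psi(Z_s))^2\big]=2-2\,\frac{a(t)}{a(s)}\longrightarrow2\qquad\text{as }t\uparrow t_*.
\]
By Dominated Convergence, this is incompatible with the existence of the left limit $Z_{t_*-}$.
\end{proof}

\end{document}
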